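\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{An elementary bound on the fluctuations of a second class
particle out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Sepp\"al\"ainen's fluctuation bound
for a second class particle in the totally asymmetric simple exclusion
process. The process starts in local equilibrium, and the particle
follows a characteristic that is not a shock. The original bound is of
order $n^{2/3}(\log n)^{1/3}$ and is conditional on a tail estimate for
last-passage percolation. Our argument gives the order $n^{2/3}$
unconditionally. It uses no last-passage model and quotes no fluctuation
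estimate. Its inputs are one telescoping computation with the generator
and the mean current in equilibrium.
\end{abstract}

\section{Introduction and result}

We consider the totally asymmetric simple exclusion process
$\eta(t)\in\{0,1\}^\ZZ$ in its graphical construction \cite{lig}. The
clocks $\{D_i:i\in\ZZ\}$ are independent rate 1 Poisson processes,
independent also of $\eta(0)$. When $D_i$ rings, a particle at $i$ moves
to $i+1$ if that site is empty. Suppose $\eta_0(0)=0$, and let
$\widetilde\eta$ be the process that uses the same clocks but starts
with an extra particle at the origin. At time $t$ the difference
$\widetilde\eta(t)-\eta(t)$ consists of one particle. This is the
\emph{second class particle}, and $X(t)$ denotes its position.

Fix a measurable profile $\rho_0:\RR\to[0,1]$. For each $n\ge1$ let
$X_n$ be the second class particle of a process $\eta^n$ with
$\eta^n_0(0)=0$, such that
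\begin{equation}\label{loceq}
(\eta^n_i(0))_{i\ne0}\ \text{ are independent, with }\
E\eta^n_i(0)=n\int_{(i-1)/n}^{i/n}\rho_0(x)\,dx.
\end{equation}

The macroscopic evolution is the conservation law with flux
$f(\rho)=\rho(1-\rho)$. To describe its characteristics, put
$u_0(y)=\int_0^y\rho_0(x)\,dx$ and
\[
g(x)=\begin{cases}-x,&x\le-1,\\ (1-x)^2/4,&-1\le x\le1,\\ 0,&x\ge1.
\end{cases}
\]
For $t>0$ let $I(x,t)$ be the set of $y\in[x-t,x+t]$ that attain the
Hopf--Lax supremum
\[
\sup_{y\in\RR}\Bigl\{u_0(y)-tg\Bigl(\frac{x-y}t\Bigr)\Bigr\}.
\]
This set is nonempty and compact. Its least and greatest elements are
$y^-(x,t)$ and $y^+(x,t)$. The extreme forward characteristics from the
origin are
\begin{equation}\label{defw}
w^-(0,t)=\inf\{x:y^+(x,t)\ge0\},\qquad
w^+(0,t)=\sup\{x:y^-(x,t)\le0\}.
\end{equation}
They coincide when $\rho_0$ is continuous at $0$. The common value is
written $w(0,t)$, and it is the limit in probability of $n^{-1}X_n(nt)$
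\cite{septra}.

We recall some results on fluctuations. For product initial measures
with two densities they are diffusive at a shock \cite{ferfon} and
macroscopic in a rarefaction fan \cite{ferkip}. In equilibrium their
order is exactly $t^{2/3}$ \cite{bcs,bs}. Rahman and Vir\'ag \cite{rv}
derive a scaling limit for the second class particle from convergence to
the directed landscape, for initial data that converge under KPZ scaling
and obey a growth condition.

Slowly varying profiles were treated by Sepp\"al\"ainen \cite{sep}. For
a fixed $t>0$ he assumes that
\begin{equation}\label{smooth}
\rho_0\text{ is $C^1$ near $0$},\qquad 0<\rho_0(0)<1,\qquad
\rho_0'(0)<1/(2t),
\end{equation}
and that there is no shock at $(w(0,t),t)$:
\begin{equation}\label{noshock}
y^-(w(0,t),t)=y^+(w(0,t),t).
\end{equation}
His Theorem 1.1 says that $X_n(nt)-nw(0,t)$ is then tight on the scale
$n^{2/3}(\log n)^{1/3}$, provided a lower tail estimate for exponential
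last-passage percolation holds (his Hypothesis H). Such estimates are
now available, also by coupling methods \cite{ego}. The shortest earlier
route to the theorem that we know combines one of them with the argument
of \cite{sep}. That argument needs in addition an upper tail estimate
for last-passage times \cite{sepmprf,ejs}, an ordering lemma for
microscopic maximizers, and the hydrodynamic limit.

We keep the basic plan of \cite{sep}: the second class particle is
located through a variational formula, and the curvature of the
macroscopic problem rules out misplaced maximizers. The difference is
that we never estimate individual terms of the formula. We bound the
first absolute moment of a whole maximum, using two observations.

(i) If the initial configuration is averaged out of an exact exponential
identity for the current, what remains is an upper bound for the maximum
over all sites at once.

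(ii) The corresponding lower bound follows from the upper bound, by
convexity and the value of the mean current in equilibrium.

None of the four tools listed above is then needed, and deviations to
the left and right are covered by the same inequality. Apart from its
construction, the only fact we quote about the process is that i.i.d.\
Bernoulli measures are invariant \cite{lig}.

Several ingredients are known, and we include their short proofs. The
variational description of the process and of the second class particle
is due to Sepp\"al\"ainen \cite{sepmprf,septra}. The path form used here
is a version of the backwards paths and Poisson-avoiding metrics found,
for example, in \cite{fn,dz}. Lemma \ref{rains} is the exclusion process
form of an identity of Rains \cite{rai}. Emrah, Janjigian and
Sepp\"al\"ainen \cite{ejs} proved that identity probabilistically and
introduced its use for tail bounds, and Landon and Sosoe \cite{ls}
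brought the method to exclusion processes. Product eigenvectors of
tilted generators, on which our proof of the identity rests, have also
been used before; see \cite{ayy}. Comparison with a stationary process
of suitably chosen density goes back to \cite{cg,bcs}. We have not seen
steps (i) and (ii) elsewhere.

\begin{thm}\label{main}
Assume \eqref{loceq}, \eqref{smooth} and \eqref{noshock}. There is a
constant $C=C(\rho_0,t)<\infty$ such that, for every $b>0$,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}
P\bigl\{|X_n(nt)-nw(0,t)|\ge bn^{2/3}\bigr\}\le Cb^{-2}.
\end{equation}
Consequently, for each $\e>0$ there is $b<\infty$ such that
\begin{equation}\label{tight}
P\bigl\{|X_n(nt)-nw(0,t)|\ge bn^{2/3}\bigr\}\le\e
\qquad\text{for all }n\ge1.
\end{equation}
\end{thm}

Replacing $b$ by $b/(\log2)^{1/3}$ gives Theorem 1.1 of \cite{sep}.
(That statement is to be read for $n\ge2$, since $\log1=0$.)

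Section 2 turns the assumptions on the profile into a pair of quadratic
bounds. Section 3 derives the variational formula, Section 4 contains
the probability estimates, and Section 5 puts these together.
Throughout, $[x]$ is the greatest integer not exceeding $x$.

\section{Properties of the initial profile}

Write $r=w(0,t)$ and $\rho=\rho_0(0)$.

\begin{lm}\label{profile}
We have $r=t(1-2\rho)$, and there are constants $\gamma>0$ and
$\Gamma\ge1$ such that, for all $y\in\RR$,
\[
2\gamma\,\frac{y^2}{4t}\;\le\;\rho y+\frac{y^2}{4t}-u_0(y)
\;\le\;(\Gamma-\gamma)\,\frac{y^2}{4t}.
\]
\end{lm}

\begin{proof}
By \eqref{defw}, $y^+(x,t)<0$ for $x<r$ and $y^-(x,t)>0$ for $x>r$.
Limits of maximizers are maximizers, so $y^-(r,t)\le0\le y^+(r,t)$. Now
\eqref{noshock} gives $I(r,t)=\{0\}$.

Let $\phi(y)=u_0(y)-tg((r-y)/t)$. The equation $\phi'(0)=0$ reads
$g'(r/t)=-\rho\in(-1,0)$, so $r=t(1-2\rho)\in(-t,t)$. The function
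$\phi$ is nondecreasing on $(-\infty,r-t]$ and nonincreasing on
$[r+t,\infty)$. Hence $\phi(y)<\phi(0)$ for every $y\ne0$. Since
$g(x)\le(1-x)^2/4$ on $\RR$, with equality at $r/t$, this implies
\[
u_0(y)<\frac{(t-r+y)^2-(t-r)^2}{4t}=\rho y+\frac{y^2}{4t}
\qquad(y\ne0).
\]
Thus $q(y)=1-4t(u_0(y)-\rho y)/y^2$ is positive and continuous for
$y\ne0$. It tends to $1-2t\rho_0'(0)>0$ as $y\to0$, and to $1$ as
$|y|\to\infty$. So $q$ is bounded and bounded away from zero, which is
the claim.
\end{proof}

\section{The variational formula}

Define heights by $z_0(0)=0$ and $z_j(0)-z_{j-1}(0)=\eta_j(0)$, and let
$z_j$ decrease by one whenever a particle jumps from $j$ to $j+1$. Then
$z_j-z_{j-1}=\eta_j$ at all times. Checking the four values of
$(\eta_j,\eta_{j+1})$ shows that, at an epoch $s$ of $D_j$,
\begin{equation}\label{update}
z_j(s)=\max\{z_{j-1}(s-),\ z_{j+1}(s-)-1\}.
\end{equation}

Fix a time $T>0$. A \emph{backward path} from site $i$ starts there at
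time $T$ and runs down to time $0$. It stays at its current site $j$
until it meets an epoch of $D_j$. It must then step to $j-1$ at no cost,
or to $j+1$ at cost $1$. Let $\xi(i,k)$ be the least total cost of a
backward path from $i$ that ends at $k$, with $\xi(i,k)=\infty$ if there
is none. These variables depend only on the clocks.

Let $R_i^+$ be the number of steps of the path that always goes right,
and $R_i^-$ that of the path that always goes left. Each is Poisson with
mean $T$. Almost surely no two clocks ring together, so every other path
stays between these two. In particular there are finitely many paths,
and
\begin{equation}\label{range}
\xi(i,k)\ge(k-i)^+,\qquad
\xi(i,k)=\infty\ \text{ unless }\ -R_i^-\le k-i\le R_i^+.
\end{equation}
Apply \eqref{update} at the last epoch of $D_i$ in $(0,T]$, then to each
of the two resulting heights at its own preceding epoch, and so on. This
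recursion runs through the backward paths, and gives
\begin{equation}\label{var}
z_i(T)=\max_{k\in\ZZ}\{z_k(0)-\xi(i,k)\}.
\end{equation}

\begin{lm}\label{second}
Suppose $\eta_0(0)=0$. Then $X(T)\le i$ if and only if the maximum in
\eqref{var} is attained at some $k\ge0$.
\end{lm}

\begin{proof}
Give $\widetilde\eta$ the initial heights
$\widetilde z_k(0)=z_k(0)+{\bf1}\{k\ge0\}$. Formula \eqref{var} holds
for $\widetilde z$ with the same $\xi$, and its finite terms are
integers. So $\widetilde z_i(T)-z_i(T)$ equals $1$ if \eqref{var} has a
maximizer $k\ge0$, and $0$ otherwise. As a function of $i$, this
difference has increments
$\widetilde\eta_i(T)-\eta_i(T)={\bf1}\{i=X(T)\}$. It therefore equals
${\bf1}\{i\ge X(T)\}$.
\end{proof}

\section{Fluctuation bounds for maxima}

We begin with the exponential identity and a standard bound for random
walks.

\begin{lm}\label{rains}
Let $0<\mu<\lambda<1$ and
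$e^\theta=\frac{\lambda(1-\mu)}{\mu(1-\lambda)}$. Suppose the
$\eta_j(0)$ are independent, with mean $\lambda$ for $j\le0$ and mean
$\mu$ for $j\ge1$. Then
\[
Ee^{\theta z_0(T)}=e^{-(\lambda-\mu)T}.
\]
\end{lm}

\begin{proof}
The variable $J=-z_0(T)$ counts the jumps from $0$ to $1$ up to time
$T$. Let $J_N$ be the same count for the process on $\{-N,\dots,N\}$ in
which a vacancy at $-N$ is filled at rate $\lambda$ and a particle at
$N$ is removed at rate $1-\mu$. Let the row vector $\nu$ be the initial
product law on these sites. Let $Q$ be the generator matrix, modified by
multiplying the off-diagonal entries for jumps from $0$ to $1$ by
$e^{-\theta}$. The forward equation gives
$Ee^{-\theta J_N}=\nu e^{TQ}{\bf1}$.

We compute $(\nu Q)(\eta)/\nu(\eta)$ as inflow minus outflow. For
$j\ne0$, changing $(\eta_j,\eta_{j+1})$ from $(0,1)$ to $(1,0)$ leaves
$\nu(\eta)$ unchanged. For $j=0$ it multiplies $\nu(\eta)$ by
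$e^\theta$, which cancels the factor in $Q$. So every bond $(j,j+1)$
contributes
\[
(1-\eta_j)\eta_{j+1}-\eta_j(1-\eta_{j+1})=\eta_{j+1}-\eta_j.
\]
The left and right boundaries contribute
\begin{align*}
(1-\lambda)\eta_{-N}-\lambda(1-\eta_{-N})&=\eta_{-N}-\lambda,\\
\mu(1-\eta_N)-(1-\mu)\eta_N&=\mu-\eta_N.
\end{align*}
The sum telescopes to $\mu-\lambda$. Thus $\nu Q=(\mu-\lambda)\nu$, and
$Ee^{-\theta J_N}=e^{-(\lambda-\mu)T}$.

Build these finite systems from the initial occupations and the clocks
of the infinite one. Almost surely there is a bond on each side of
$(0,1)$ whose clock is silent up to time $T$, and so $J_N=J$ for all
large $N$. Bounded convergence completes the proof.
\end{proof}

\begin{lm}\label{walk}
Suppose the $\eta_j(0)$ are independent, and put $S_k=z_k(0)-Ez_k(0)$.
Given $T\ge1$, $\kappa>0$ and $c\in\RR$, there is a random variable
$V\ge0$ with $EV\le(5+\kappa^{-1})T^{1/3}$ such that
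\[
|S_k-S_{[c]}|\le V+\kappa\,\frac{(k-c)^2}{4T}\qquad\text{for all }k\in\ZZ.
\]
\end{lm}

\begin{proof}
Let $\theta=T^{-1/3}$, and let $(W_m)_{m\ge0}$ be any of the four walks
$\pm(S_{[c]\pm m}-S_{[c]})$. Its steps are independent, centered and
bounded by $1$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the process
$\exp\{\theta(W_m-\theta m)\}$ is a supermartingale. By the maximal
inequality, $\sup_m(W_m-\theta m)$ exceeds $x\ge0$ with probability at
most $e^{-\theta x}$, so its mean is at most $T^{1/3}$. If $U$ is the
sum of the four suprema, then
\[
|S_k-S_{[c]}|\le U+1+\theta|k-c|
\le U+1+\frac{T^{1/3}}{\kappa}+\kappa\,\frac{(k-c)^2}{4T}.\qedhere
\]
\end{proof}

Now center $\xi$ by a parabola, and for $\kappa>0$ and $c\in\RR$ define
\[
A_i(k)=\frac{(T+k-i)^2}{4T}-\xi(i,k),\qquad
M_\kappa(i,c)=\max_{k\in\ZZ}\Bigl\{A_i(k)-\kappa\,\frac{(k-c)^2}{4T}\Bigr\}.
\]

\begin{prop}\label{maxima}
For each $\kappa>0$ there is a constant $C_\kappa<\infty$ such that
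\[
E|M_\kappa(i,c)|\le C_\kappa T^{1/3}
\qquad\text{whenever $T\ge1$ and $|c-i|<T$.}
\]
\end{prop}

\begin{proof}
By translation invariance we may take $i=0$, and we write $A(k)$ and
$M_\kappa(c)$. Put $\theta=T^{-1/3}$ and $\sigma=(T+c)/(2T)\in(0,1)$.
Expanding the squares gives
\begin{equation}\label{line}
A(k)-\frac{(k-c)^2}{4T}=\sigma k-\xi(0,k)+Tf(\sigma).
\end{equation}

\emph{Step 1: the upper bound for $\kappa=1$.} We show that
\begin{equation}\label{expmom}
Ee^{\theta M_1(c)}\le e\qquad\text{for all }c\in(-T,T).
\end{equation}
Define $\lambda,\mu\in(0,1)$ by
\[
1-\mu+\mu e^{\theta}=e^{\theta\sigma},\qquad
1-\lambda+\lambda e^{-\theta}=e^{-\theta\sigma}.
\]
Then $\lambda/\mu=e^{\theta(1-\sigma)}$ and
$(1-\mu)/(1-\lambda)=e^{\theta\sigma}$, so Lemma \ref{rains} applies
with this $\theta$. By the choice of $\lambda$ and $\mu$, the initial
heights in that lemma satisfy $Ee^{\theta z_k(0)}=e^{\theta\sigma k}$
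for every $k\in\ZZ$, of either sign.

Let $K$ be the leftmost maximizer of \eqref{line}. By \eqref{var},
$z_0(T)\ge z_K(0)-\xi(0,K)$. Both $K$ and $\xi$ depend only on the
clocks, so averaging first over the initial configuration yields
\[
e^{-(\lambda-\mu)T}\ge Ee^{\theta(z_K(0)-\xi(0,K))}
=Ee^{\theta(\sigma K-\xi(0,K))}
=e^{-\theta Tf(\sigma)}\,Ee^{\theta M_1(c)}.
\]
Since $x\le\sinh x\le x(1+x^2)$ on $[0,1]$,
\[
\lambda-\mu
=\frac{2\sinh(\theta\sigma/2)\sinh(\theta(1-\sigma)/2)}{\sinh(\theta/2)}
\ge\frac{\theta f(\sigma)}{1+\theta^2}\ge\theta f(\sigma)-\theta^3.
\]
As $T\theta^3=1$, this proves \eqref{expmom}.

\emph{Step 2: the upper bound for every $\kappa$.} Let
$c_j=c+jT^{2/3}$ for $j\in\ZZ$. If $|k|<T$, choose $j$ so that $c_j$
lies between $c$ and $k$, endpoints included, and $|k-c_j|\le T^{2/3}$.
Then $|c_j|<T$, $A(k)\le M_1(c_j)+T^{1/3}$ and $|k-c|\ge|j|T^{2/3}$.
Hence
\[
\theta\Bigl(A(k)-\kappa\,\frac{(k-c)^2}{4T}\Bigr)
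\le1+\theta M_1(c_j)-\frac{\kappa j^2}4
\le e^{\theta M_1(c_j)}e^{-\kappa j^2/4}.
\]
If $|k|\ge T$, then \eqref{range} shows that $A(k)\le(|k|-T)^2/(4T)$,
and that $A(k)=-\infty$ unless $-R_0^-\le k\le R_0^+$. Together the two
cases give
\[
M_\kappa(c)^+\le
T^{1/3}\sum_{j:\,|c_j|<T}e^{\theta M_1(c_j)}e^{-\kappa j^2/4}
+\frac{(R_0^+-T)^2+(R_0^--T)^2}{4T}.
\]
The last term has mean $1/2$. By \eqref{expmom},
\begin{equation}\label{upper}
E[M_\kappa(c)^+]\le
\Bigl(1+e\sum_{j\in\ZZ}e^{-\kappa j^2/4}\Bigr)T^{1/3}.
\end{equation}

\emph{Step 3: the lower bound.} Start the process from the invariant
Bernoulli measure of density $\sigma$. Jumps from $0$ to $1$ then occur
at mean rate $f(\sigma)$, so $Ez_0(T)=-Tf(\sigma)$. By \eqref{var},
\eqref{line} and Lemma \ref{walk} with $\kappa=1/2$,
\[
z_0(T)+Tf(\sigma)=\max_k\Bigl\{S_k+A(k)-\frac{(k-c)^2}{4T}\Bigr\}
\le S_{[c]}+V+M_{1/2}(c).
\]
Taking expectations gives $EM_{1/2}(c)\ge-7T^{1/3}$. Since
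$|x|=2x^+-x$, this and \eqref{upper} prove the proposition for
$\kappa=1/2$.

If $\kappa<1/2$, then $M_\kappa(c)\ge M_{1/2}(c)$. If $\kappa>1/2$,
write $1/2=\alpha\kappa+(1-\alpha)/4$ with $0<\alpha<1$. Being a maximum
of affine functions of $\kappa$, $M_\kappa(c)$ is convex in $\kappa$.
Therefore
\[
\alpha M_\kappa(c)\ge M_{1/2}(c)-(1-\alpha)M_{1/4}(c)
\ge-|M_{1/2}(c)|-M_{1/4}(c)^+.
\]
In both cases the negative part of $M_\kappa(c)$ has mean at most a
constant, depending only on $\kappa$, times $T^{1/3}$. The positive part
is covered by \eqref{upper}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T=nt$, with $n$ so large that $T\ge1$, and let $z$ be the heights
of $\eta^n$. By \eqref{loceq}, $|Ez_k(0)-nu_0(k/n)|\le1$ for all $k$;
the error is due to the empty origin. Combine Lemma \ref{profile} at
$y=k/n$ with Lemma \ref{walk} for $c=0$ and $\kappa=\gamma$. We obtain a
random variable $V\ge0$ with $EV\le(6+\gamma^{-1})T^{1/3}$ such that
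\begin{equation}\label{sandwich}
-V-\Gamma\,\frac{k^2}{4T}\;\le\;z_k(0)-\rho k-\frac{k^2}{4T}
\;\le\;V-\gamma\,\frac{k^2}{4T}\qquad\text{for all }k\in\ZZ.
\end{equation}

Take an integer $i\in(-T,T)$ with $d=i-nr\ne0$. Let $B_i$ be the event
that \eqref{var} has a maximizer $k$ with $kd\le0$. Because
$nr=(1-2\rho)T$, the function maximized in \eqref{var} differs by a
constant from
\begin{align*}
F(k)&=z_k(0)-\xi(i,k)+\frac{(T-i)^2}{4T}\\
&=\Bigl(z_k(0)-\rho k-\frac{k^2}{4T}\Bigr)+\frac{kd}{2T}+A_i(k).
\end{align*}
On $B_i$, the upper bound in \eqref{sandwich} gives
\[
\max_kF(k)\le V+M_\gamma(i,0).
\]
On the other hand, the lower bound in \eqref{sandwich} and completion of
the square give
\[
\max_kF(k)\ge-V+M_\Gamma(i,d/\Gamma)+\frac{d^2}{4\Gamma T}.
\]
Since $\Gamma\ge1$, the point $i-d/\Gamma$ lies between $i$ and $nr$,
and hence in $(-T,T)$. So Proposition \ref{maxima} applies to both
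maxima. By Markov's inequality,
\begin{equation}\label{final}
P(B_i)\le\frac{4\Gamma T}{d^2}\,
E\bigl[\,2V+|M_\gamma(i,0)|+|M_\Gamma(i,d/\Gamma)|\,\bigr]
\le\frac{C'T^{4/3}}{d^2},
\end{equation}
where $C'$ depends only on $\gamma$ and $\Gamma$.

Now fix $b>0$, and let $i_-=[nr-bn^{2/3}]$ and $i_+=[nr+bn^{2/3}]-1$.
For large $n$ we have $-T<i_-<nr<i_+<T$. By Lemma \ref{second},
\[
\bigl\{|X_n(T)-nr|\ge bn^{2/3}\bigr\}
\subseteq\{X_n(T)\le i_-\}\cup\{X_n(T)>i_+\}
\subseteq B_{i_-}\cup B_{i_+}.
\]
Since $|i_\pm-nr|\sim bn^{2/3}$, inequality \eqref{final} proves
\eqref{limsup} with $C=2C't^{4/3}$.

Finally, given $\e>0$, choose $b$ with $Cb^{-2}<\e$. Then \eqref{tight}
holds for all but finitely many $n$. Each $X_n(nt)$ is almost surely
finite, so a larger $b$ covers the remaining $n$ as well. \qed

\end{document}
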